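\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sV}{\mathsf V}
\newcommand{\sG}{\mathsf G}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cum}{\mathfrak c}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

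\title{Central Limit Theorem for continuous $N$-particle systems\\
by linearization of Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Xu's necessary and sufficient conditions for the
central limit theorem of continuous $N$-particle systems at fixed and at high
temperature, including the explicit covariance formulas. Once the linear part
of the logarithmic Bessel generating function is conjugated away, the operators
that extract fluctuations converge to linear combinations of multiplications
and first derivatives in the power sums. These limits act triangularly, so one
argument gives both implications in both regimes. The lattice-path form of the
covariance follows from one commutator. The proof uses no Jack polynomials, no
topological expansion and no previously known law of large numbers.
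\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Bessel generating function (BGF) of a random $N$-tuple of real numbers
plays the part of a Laplace transform. It depends on a parameter
$\theta=\beta/2>0$, and for $\beta=1,2,4$ it turns the addition of independent
invariant matrices into a product. One would like to read the global behavior
of the particles off the Taylor coefficients of its logarithm.

For the law of large numbers, this was done by Benaych-Georges, Cuenca and
Gorin \cite{BCG} when $N\theta\to\gamma$, and by Yao \cite{Yao} and Cuenca and
Xu \cite{CX} when $\theta$ is fixed. For discrete particles, conditions
equivalent to a central limit theorem (CLT) were found by Bufetov and Gorin
\cite{BuG} through Schur generating functions, and by Huang \cite{Huang}
through Jack generating functions at fixed $\theta$. Recently Xu \cite{Xu}
characterized the CLT for continuous particles in both temperature regimes and
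expressed the covariance as a sum over Lukasiewicz paths.

The proof in \cite{Xu} has three parts. The covariance is computed by expanding
Dunkl operators into monomials and tracking cancellations among fourteen
families of configurations. Necessity comes from an expansion of the Bessel
function over constellations \cite{CD,CX}, together with an analytic
continuation at high temperature. The higher cumulants are handled by a further
induction based on that expansion. We replace all three parts by one
first-order expansion of an operator.

\subsection{Main results}

For each $N$, let $\mu_N$ be one of the following:
\begin{itemize}
\item a probability measure on tuples $a_1\le\dots\le a_N$ under which
$\exp(R\max_i|a_i|)$ is integrable for some $R=R(N)>0$, with expectation $\E$;
\item a real, symmetric, compactly supported generalized function on $\R^N$ of
total mass $N!$, with $\E[f]:=\langle\mu_N,f\rangle/N!$.
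\end{itemize}
Joint cumulants $\cum_s$ are defined from moments by the usual relation, and
positivity of $\E$ is never used. The BGF is
$G_{N,\theta}(\vec x)=\E[B_a(\vec x;\theta)]$, where $B_a$ is the multivariate
Bessel function recalled in Section~\ref{sec:prelim}. Define
$c_\la=c_\la(N,\theta)$ by
\[
 \log G_{N,\theta}(\vec x)=\sum_{1\le|\la|\le N}c_\la\,p_\la(\vec x)
 +O(\|\vec x\|^{N+1}),
\]
and put $c_\la=0$ for $|\la|>N$. The observables are
\[
 p_k^N=\frac1N\sum_{i=1}^Na_i^k,\qquad
 \widetilde p_k^N=\frac1N\sum_{i=1}^N\Big(\frac{a_i}N\Big)^k .
\]

\begin{definition}\label{def:clt}
Observables $(X_k)_{k\ge1}$, depending on $N$, \emph{satisfy a CLT at scale
$\delta_N$ with covariance $(\alpha_{m,n})$} if each $\E[X_k]$ has a finite
limit and, for all $s\ge1$ and $k_1,\dots,k_s\ge1$,
\[
 \delta_N^{-s}\,\E\Big[\prod_{j=1}^s\big(X_{k_j}-\E[X_{k_j}]\big)\Big]
 \longrightarrow\sum_{\pi}\prod_{\{i,j\}\in\pi}\alpha_{k_i,k_j},
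\]
where $\pi$ runs over the pairings of $\{1,\dots,s\}$.
\end{definition}

By the moment--cumulant relation, the last condition holds exactly when
$\delta_N^{-2}\cum_2(X_m,X_n)\to\alpha_{m,n}$ and
$\delta_N^{-s}\cum_s(X_{k_1},\dots,X_{k_s})\to0$ for all $s\ge3$. The two
theorems below are the main results of \cite{Xu}.

\medskip\noindent\textbf{Fixed temperature.}

\begin{theorem}\label{thm:fixed}
Let $\theta>0$ be fixed. The observables $\widetilde p_k^N$ satisfy a CLT at
scale $N^{-1}$ if and only if there are constants $\kappa_d$ and
$\kappa_{r,s}=\kappa_{s,r}$ such that, for all $d,r,s\ge1$ and all $\la$ with
$\ell(\la)\ge3$,
\[
 \frac dN\,c_{(d)}\to\theta^{1-d}\kappa_d,\qquad
 (1+\mathbf 1_{r=s})\,rs\,c_{(r,s)}\to\theta^{1-r-s}\kappa_{r,s},\qquad
 c_\la\to0 .
\]
The limiting means are given by Eqn.~\eqref{eq:mean} with $(g,\eps)=(1,0)$,
and the covariance by Eqn.~\eqref{eq:fixedcov}.
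\end{theorem}

\noindent\textbf{High temperature.}

\begin{theorem}\label{thm:high}
Let $\theta=\theta_N$ satisfy $N\theta_N\to\gamma>0$. The observables $p_k^N$
satisfy a CLT at scale $N^{-1/2}$ if and only if there are constants
$\kappa^\gamma_d$ and $\kappa^\gamma_{r,s}=\kappa^\gamma_{s,r}$ such that, for
all $d,r,s\ge1$ and all $\la$ with $\ell(\la)\ge3$,
\[
 d\,c_{(d)}\to\kappa^\gamma_d,\qquad
 N(1+\mathbf 1_{r=s})\,rs\,c_{(r,s)}\to\kappa^\gamma_{r,s},\qquad
 N^{\ell(\la)/2}c_\la\to0 .
\]
The limiting means are given by Eqn.~\eqref{eq:mean} with
$(g,\eps)=(\gamma,1)$, and the covariance by Eqn.~\eqref{eq:highcov}, both
evaluated at $\kappa^\gamma$.
\end{theorem}

Both are special cases of Theorem~\ref{thm:main}, which also covers
$N\theta_N\to0$ and $N\theta_N\to\infty$.

\subsection{Methodology}

We regard the BGF as a series in rescaled power sums $u_1,u_2,\dots$, and
divide it by the exponential of a linear function of these variables. The
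operator that extracts the $k$th observable then has the form
\[
 M_k+\delta\sum_{r\ge1}\big(\xi_{k,r}\,r\partial_{u_r}+\zeta_{k,r}\,u_r\big)
 +O(\delta^2),
\]
where $M_k$ is a scalar and $\delta$ is the scale of the fluctuations. Centering
removes $M_k$ at the level of operators, so no cancellation is left to track.
The matrix $(\xi_{k,r})$ is triangular with nonzero diagonal. Hence, in each
bounded degree, the fluctuation moments are obtained from the coefficients of
the divided BGF by a square matrix with an invertible limit.

Several ingredients come from earlier work. The formula for a Dunkl operator in
power-sum coordinates is due to Sergeev and Veselov \cite[Section~2]{SV}; we
include its short derivation. Its trigonometric relative, the Lax operator of
Nazarov and Sklyanin \cite{NS}, underlies the CLTs of Moll \cite{Moll} and
Huang \cite{Huang}, which are the closest in method to ours. Conjugating by a
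large linear exponential and keeping the first-order term is Hepp's approach to
the classical limit \cite{Hepp}, and Moll's work takes a similar semiclassical
view of Jack measures. The operator $\sL$ below is the one that gives the
limiting moments in \cite{BCG}. Converse laws of large numbers are obtained by
inverting the action of Dunkl operators in \cite{BCG,Yao}. Our contribution is
to carry out the inversion after linearizing, and to derive the path formulas
of \cite{Xu} from the commutator \eqref{eq:comm}. The only outside result used
in the proof is Proposition~\ref{prop:moments}. The argument does not give the
topological interpretation of the cumulants found in \cite{Xu}.

Section~\ref{sec:prelim} fixes a scaling common to both regimes, and
Section~\ref{sec:paths} states the covariance formulas.
Section~\ref{sec:dunkl} contains the linearization, Section~\ref{sec:iff}
proves the two implications, and Section~\ref{sec:cov} evaluates the
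covariance. Section~\ref{sec:classical}, which the main theorems do not need,
recovers the classical second-order free relation.

\medskip\noindent\textbf{Notation.}
A partition $\la$ has size $|\la|$ and length $\ell(\la)$. We write
$p_r(\vec x)=\sum_ix_i^r$ and $p_\la=\prod_ip_{\la_i}$, and use the same
product convention for other indexed families. Limits are taken as
$N\to\infty$. Convergence of sequences of parameters and of formal series is
understood coefficient by coefficient.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dunkl operators and Bessel generating functions}

Let $\sigma_{ij}$ exchange $x_i$ and $x_j$. The Dunkl operators \cite{Dunkl}
and their power sums are
\[
 \D_i=\frac{\partial}{\partial x_i}
 +\theta\sum_{j\ne i}\frac{1-\sigma_{ij}}{x_i-x_j},\qquad
 \cP_k=\sum_{i=1}^N\D_i^k .
\]
The Bessel function $B_a(\vec x;\theta)$ is the unique symmetric entire
function of $\vec x$ with $B_a(0;\theta)=1$ and $\cP_kB_a=p_k(a)B_a$ for all
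$k\ge1$ \cite{Opdam}. For our class of $\mu_N$, these eigenrelations may be
applied under the expectation.

\begin{proposition}[{\cite[Lemma~2.9, Propositions~2.11 and~2.13]{BCG}}]
\label{prop:moments}
The function $G_{N,\theta}$ is symmetric and holomorphic near $0$, it equals
$1$ at $0$, and for all $k_1,\dots,k_s\ge1$,
\[
 (\cP_{k_1}\cdots\cP_{k_s}G_{N,\theta})(0)=\E[p_{k_1}(a)\cdots p_{k_s}(a)].
\]
\end{proposition}

\subsection{A common scaling}

Given positive numbers $\theta,\rho,\eta$, which may depend on $N$, set
\begin{gather*}
 g_N=\eta N\theta,\qquad \eps_N=\eta(1-\theta),\qquad
 \delta_N=\sqrt{\eta/N},\\
 X_k=\frac1N\sum_{i=1}^N\Big(\frac{\eta a_i}{\rho}\Big)^k,\qquad
 b_\la=(N\delta_N)^{\ell(\la)}\rho^{-|\la|}c_\la .
\end{gather*}
The two regimes correspond to the following choices.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cccc}
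 &\rho&\eta&X_k&\delta_N&b_\la&\lim(g_N,\eps_N)\\ \hline
 \text{fixed}&\theta^{-1}&(N\theta)^{-1}&\widetilde p_k^N&\theta^{-1/2}N^{-1}
   &\theta^{|\la|-\ell(\la)/2}c_\la&(1,0)\\
 \text{high}&1&1&p_k^N&N^{-1/2}&N^{\ell(\la)/2}c_\la&(\gamma,1)
\end{array}
\end{equation}

\section{Lukasiewicz paths and covariance--cumulant formulas}\label{sec:paths}

A \emph{path} is a finite sequence $E(t)\in\Z_{\ge0}$ whose increments are at
least $-1$. Let $D=D(E)$ be the set of times $t$ with $E(t)=E(t-1)-1$, and let
$U=U(E)$ be the set of times of the other steps. Put
\[
 j_t=E(t)-E(t-1)+1,\qquad \kappa(E)=\prod_{t\in U}\kappa_{j_t}.
\]
The set $L(k)$ of \emph{Lukasiewicz paths} consists of the paths on
$\{0,\dots,k\}$ from $0$ to $0$. Let $L(m,n)$ be the set of $E\in L(m+n)$ with
$C=C(E):=E(m)>0$. For such a path, let $\bar\tau$ be the least integer time
such that $E\ge C$ on $[\bar\tau,m]$, and let $\tau$ be the first time after
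$m$ with $E(\tau)<C$. Thus $\bar\tau\in U$, $\tau\in D$ and $E(\tau-1)=C$. Set
\begin{gather*}
 A(E)=1+|D\cap(\bar\tau,m]|,\qquad B(E)=|D\cap(m,\tau]|,\\
 D^*=D\cap(\bar\tau,m],\qquad U^*=\{s\in U\cap[\bar\tau,m]:j_s>C\},\\
 \kappa(E,s)=\frac{\kappa_{j_s-C,\,C}}{C}\prod_{t\in U\setminus\{s\}}\kappa_{j_t}
 \qquad(s\in U^*).
\end{gather*}

The next definition restates the limiting configurations and functionals of
\cite[Section~3]{Xu}, with the same labels. The block function $q$ used there
enters only through its left limits $q(t-)=C\,\mathbf 1_{t\in Z}$ at integer
times and its set $J$ of jump times.

\begin{definition}\label{def:conf}
A \emph{configuration} $(E,q)\in\Conf(m,n)$ consists of a path $E\in L(m,n)$,
a row of the table below and, in rows (c)--(f), a marked time $s$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|r}
 &\text{marked time}&Z&J&\mathrm{wt}(E,q)\\ \hline
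 \text{(a)}&\text{none}&\varnothing&\varnothing&\kappa(E)\\
 \text{(b)}&\text{none}&(m,\tau]&\{\tau\}&-\kappa(E)\\
 \text{(c)}&s\in D^*&(s,m]&\{s\}&\kappa(E)\\
 \text{(d)}&s\in D^*&(s,\tau]&\{s,\tau\}&-\kappa(E)\\
 \text{(e)}&s\in U^*&(s,m]&\varnothing&\kappa(E,s)\\
 \text{(f)}&s\in U^*&(s,\tau]&\{\tau\}&-\kappa(E,s)
\end{array}
\]
With $P=D\setminus J$, define
\[
 I_l(E,q)=\mathrm{wt}(E,q)\sum_{T\subset P,\ |T|=l}\ \prod_{t\in T}
 \big(E(t-1)-C\,\mathbf 1_{t\in Z}\big).
\]
\end{definition}

In \cite{Xu}, rows (a)--(d) form $\Conf_1(m,n)$ and rows (e)--(f) form
$\Conf_2(m,n)$, and $I_l$ is written $I_l^{(1)}$ and $I_l^{(2)}$ on these two
sets. The fixed-temperature covariance is
\begin{equation}\label{eq:fixedcov}
\begin{split}
 \alpha_{m,n}&=\frac1\theta\sum_{(E,q)\in\Conf(m,n)}I_1(E,q)\\
 &=\frac1\theta\sum_{E\in L(m,n)}\Big(A(E)B(E)C(E)\,\kappa(E)
   +B(E)\sum_{s\in U^*}\kappa_{j_s-C,\,C}
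   \prod_{t\in U\setminus\{s\}}\kappa_{j_t}\Big),
\end{split}
\end{equation}
and the high-temperature covariance, with $\kappa^\gamma$ in place of
$\kappa$, is
\begin{equation}\label{eq:highcov}
 \alpha_{m,n}=\sum_{(E,q)\in\Conf(m,n)}\ \sum_{l=1}^{|P|}
 \gamma^{|D|-l}I_l(E,q).
\end{equation}

\begin{theorem}\label{thm:main}
Assume $\delta_N\to0$ and $(g_N,\eps_N)\to(g,\eps)$, where $g,\eps\ge0$ are
not both zero. The observables $X_k$ satisfy a CLT at scale $\delta_N$ if and
only if there are constants $\kappa_d$ and $\kappa_{r,s}=\kappa_{s,r}$ with
\begin{equation}\label{eq:cond}
 \delta_N\,d\,b_{(d)}\to\kappa_d,\qquad
 (1+\mathbf 1_{r=s})\,rs\,b_{(r,s)}\to\kappa_{r,s},\qquad
 b_\la\to0\quad(\ell(\la)\ge3).
\end{equation}
In that case
\begin{equation}\label{eq:mean}
 \lim\E[X_k]=\sum_{E\in L(k)}\kappa(E)\prod_{t\in D}\big(g+\eps E(t-1)\big),
\end{equation}
and the covariance is
\begin{equation}\label{eq:cov}
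 \Sigma_{m,n}=\sum_{(E,q)\in\Conf(m,n)}\ \sum_{l=1}^{|P|}
 g^{|D|-l}\eps^{l-1}I_l(E,q).
\end{equation}
For $(g,\eps)=(1,0)$ this equals
\begin{equation}\label{eq:cov10}
 \Sigma_{m,n}=\sum_{E\in L(m,n)}B(E)C(E)
 \Big(A(E)\kappa(E)+\sum_{s\in U^*}\kappa(E,s)\Big).
\end{equation}
\end{theorem}

Substituting the two rows of \eqref{eq:table} gives Theorems~\ref{thm:fixed}
and~\ref{thm:high}. In the first row $\delta_N=\theta^{-1/2}N^{-1}$, so
$\alpha=\Sigma/\theta$. In the second row $\alpha=\Sigma$.

\begin{remark}
The first row of \eqref{eq:table} meets the hypotheses whenever
$N\theta_N\to\infty$, and the second row meets them also when $\gamma=0$.
\end{remark}

\section{Action of Dunkl operators}\label{sec:dunkl}

\subsection{An exact formula for the fluctuation moments}

Let $\cA$ be the ring of formal sums $f=\sum_\la f_\la u_\la$ in independent
variables $u_1,u_2,\dots$, and write $f(0)=f_\varnothing$. Adjoin a variable
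$y$, and set $\deg u_r=r$ and $\deg y=1$. On $\cA[[y]]$, let $\ket h$ stand for
$y^h$ and let $\bra h$ extract the coefficient of $y^h$. Let $S$ be the shift
$Sy^h=y^{h-1}$ for $h\ge1$, with $S1=0$.

Given parameters $g,\eps,\delta$ and $\kappa=(\kappa_1,\kappa_2,\dots)$, define
\[
 \sL=gS+\eps\partial_y+\sum_{r\ge1}\kappa_ry^{r-1},\qquad
 \sV=\sum_{r\ge1}\big(y^{r-1}\,r\partial_{u_r}+g\,u_rS^{r+1}\big).
\]
Both operators lower the degree by at most one, and each coefficient of their
output is a finite sum. Define operators $H_k$ and $\Lambda_k$ on $\cA$ by
\begin{equation}\label{eq:H}
 H_k=\Big(\bra0+\delta\sum_{r\ge1}u_r\bra r\Big)(\sL+\delta\sV)^k\ket0
 =M_k+\delta\Lambda_k,\qquad M_k=\bra0\sL^k\ket0 .
\end{equation}
Here $M_k$ is a scalar, because $\sL$ acts only on $y$. The operator
$\Lambda_k$ lowers the degree by at most $k$. Each of its matrix entries in the
basis $(u_\la)$ is a polynomial in $g,\eps,\delta$ and finitely many of the
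$\kappa_r$.

\begin{lemma}\label{lem:exact}
Fix $N$, take $(g,\eps,\delta)=(g_N,\eps_N,\delta_N)$, and let $\kappa$ be any
real sequence. Put
\begin{equation}\label{eq:phi}
 Y_k=\frac{X_k-M_k}{\delta},\qquad
 \phi_N=\sum_{1\le|\la|\le N}b_\la u_\la-\Phi,\qquad
 \Phi=\frac1\delta\sum_{r\ge1}\frac{\kappa_r}r\,u_r .
\end{equation}
If $k_1+\dots+k_s\le N$, then
\begin{equation}\label{eq:exact}
 \E[Y_{k_1}\cdots Y_{k_s}]
 =\big(\Lambda_{k_1}\cdots\Lambda_{k_s}e^{\phi_N}\big)(0).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $y_i=\rho x_i$ and $u_r=(N\delta)^{-1}\sum_iy_i^r$. This turns
elements of $\cA$ into symmetric series in $\vec x$, and it turns
$e^{\Phi+\phi_N}$ into a series that agrees with $G_{N,\theta}$ through degree
$N$. For $f\in\cA$ and $h\ge1$,
\[
 \sum_{j\ne i}\frac{1-\sigma_{ij}}{y_i-y_j}\,(y_i^hf)
 =\sum_{j\ne i}\sum_{r=0}^{h-1}y_i^{h-1-r}y_j^r\,f
 =\Big((N-h)y_i^{h-1}+N\delta\sum_{r=1}^{h-1}u_ry_i^{h-1-r}\Big)f,
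\]
while the left side vanishes for $h=0$. By the chain rule,
\[
 \frac{\partial}{\partial y_i}(y_i^hf)=hy_i^{h-1}f
 +\frac1{N\delta}\sum_{r\ge1}y_i^{h+r-1}\,r\partial_{u_r}f .
\]
Multiply the first identity by $\eta\theta$ and the second by $\eta$, and add
them. Since $\eta=N\delta^2$, we find that $(\eta/\rho)\D_i$ acts on series in
$y=y_i$ and $u$ as $gS+\eps\partial_y+\delta\sV$.

Conjugation by $e^\Phi$ replaces $\delta r\partial_{u_r}$ with
$\kappa_r+\delta r\partial_{u_r}$, so it turns this operator into
$\sL+\delta\sV$. Apply it $k$ times and average over $i$. The average sends
$y_i^r$ to $\delta u_r$ for $r\ge1$, and $1$ to $1$. Thus, after the
substitution,
\[
 N^{-1}(\eta/\rho)^k\,\cP_k(e^\Phi f)=e^\Phi H_kf\qquad(f\in\cA).
\]
As $\cP_k$ is homogeneous of degree $-k$ and $\Phi(0)=0$,
Proposition~\ref{prop:moments} gives
$\E[X_{k_1}\cdots X_{k_s}]=(H_{k_1}\cdots H_{k_s}e^{\phi_N})(0)$ whenever
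$\sum_jk_j\le N$. Expanding the products $\prod_j(X_{k_j}-M_{k_j})$ and
$\prod_j(H_{k_j}-M_{k_j})$ yields \eqref{eq:exact}.
\end{proof}

\subsection{Linearization}

Let $\Lambda_k^0$ be the value of $\Lambda_k$ at $\delta=0$. Collecting the
terms of first order in $\delta$ in \eqref{eq:H} gives
\begin{equation}\label{eq:linear}
 \Lambda_k^0=\nabla_k+\sum_{r\ge1}\zeta_{k,r}u_r,\qquad
 \nabla_k=\sum_{r\ge1}\xi_{k,r}\,r\partial_{u_r},
\end{equation}
with the scalar coefficients
\begin{equation}\label{eq:xizeta}
\begin{split}
 \xi_{k,r}&=\sum_{i+j=k-1}\bra0\sL^iy^{r-1}\sL^j\ket0
   =\frac{\partial M_k}{\partial\kappa_r},\\
 \zeta_{k,r}&=\bra r\sL^k\ket0+g\sum_{i+j=k-1}\bra0\sL^iS^{r+1}\sL^j\ket0 .
\end{split}
\end{equation}
The operator $\sL$ lowers the power of $y$ by at most one, so only terms with
$i\ge r-1$ contribute to $\xi_{k,r}$. Hence
\begin{equation}\label{eq:tri}
 \xi_{k,r}=0\quad(r>k),\qquad \xi_{k,k}=\prod_{h=1}^{k-1}(g+\eps h).
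\end{equation}
Because $\xi_{k,r}=\partial M_k/\partial\kappa_r$, it follows that
\begin{equation}\label{eq:Mtri}
 M_k=\xi_{k,k}\,\kappa_k
 +\text{a polynomial in }g,\eps,\kappa_1,\dots,\kappa_{k-1}.
\end{equation}

\begin{proposition}\label{prop:transfer}
Assume the hypotheses of Theorem~\ref{thm:main}. Let $\kappa(N)$ be any real
sequences converging to a sequence $\kappa$, and define $Y_k$ and $\phi_N$ by
\eqref{eq:phi} using $\kappa(N)$. Then all joint moments of the $Y_k$ converge
if and only if $\phi_N$ converges to some $\phi\in\cA$. In that case
\begin{equation}\label{eq:limcum}
 \lim\cum_s(Y_{k_1},\dots,Y_{k_s})
 =(\nabla_{k_1}\cdots\nabla_{k_s}\phi)(0)
 +\mathbf 1_{s=2}\sum_{r\ge1}r\,\xi_{k_1,r}\,\zeta_{k_2,r},
\end{equation}
where $\xi$, $\zeta$ and $\nabla$ are evaluated at the limits $g,\eps,\kappa$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Inversion.}
Fix $d$ and let $N\ge d$. By \eqref{eq:exact}, the vector
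$(\E[Y_\la])_{|\la|\le d}$ is the image of the coefficient vector
$((e^{\phi_N})_\nu)_{|\nu|\le d}$ under a square matrix $T_N$, whose size does
not depend on $N$. The entries of $T_N$ are fixed polynomials in $g_N$,
$\eps_N$, $\delta_N$ and finitely many $\kappa_r(N)$. Therefore $T_N\to T$,
where
\[
 T_{\la,\nu}=\big(\Lambda^0_{\la_1}\cdots\Lambda^0_{\la_{\ell(\la)}}u_\nu\big)(0).
\]
By \eqref{eq:linear} and \eqref{eq:tri}, $\Lambda_k^0$ equals
$k\xi_{k,k}\partial_{u_k}$ plus terms that lower the degree by less than $k$.
Also $\xi_{k,k}>0$. So for $|\nu|\ge|\la|$, the entry $T_{\la,\nu}$ is nonzero
exactly when $\nu=\la$. Thus $T$ is triangular and invertible, and
$T_N^{-1}\to T^{-1}$.

As $d$ is arbitrary, the moments converge if and only if $e^{\phi_N}$ does.
Since $\phi_N(0)=0$, each coefficient of $e^{\phi_N}$ is a polynomial in
finitely many coefficients of $\phi_N$, and conversely. This proves the
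equivalence.

\smallskip\noindent\textbf{Step 2. Cumulants.}
Suppose $\phi_N\to\phi$. By \eqref{eq:exact}, the limit of
$\E[Y_{k_1}\cdots Y_{k_s}]$ is
$(\Lambda^0_{k_1}\cdots\Lambda^0_{k_s}e^\phi)(0)$. We have
\[
 e^{-\phi}\Lambda_k^0e^{\phi}=\nabla_k+\psi_k,\qquad
 \psi_k=\nabla_k\phi+\sum_{r\ge1}\zeta_{k,r}u_r .
\]
The Leibniz rule gives
\[
 (\nabla_{k_1}+\psi_{k_1})\cdots(\nabla_{k_s}+\psi_{k_s})\,1
 =\sum_\pi\ \prod_{\{i_1<\dots<i_p\}\in\pi}
 \nabla_{k_{i_1}}\cdots\nabla_{k_{i_{p-1}}}\psi_{k_{i_p}},
\]
where $\pi$ runs over all set partitions of $\{1,\dots,s\}$. Indeed, each new
factor on the left either opens a block or differentiates the term of one
existing block. At $u=0$, the term of a block is the right side of
\eqref{eq:limcum} for the indices in that block. So these numbers satisfy the
moment--cumulant relation with the limiting moments. That relation determines
the cumulants recursively, which proves \eqref{eq:limcum}.
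\end{proof}

\section{The ``if'' and ``only if'' directions}\label{sec:iff}

We apply Proposition~\ref{prop:transfer} twice, with different choices of
$\kappa(N)$. Cumulants of order at least two are unchanged by adding constants,
so for either choice
\begin{equation}\label{eq:shift}
 \cum_s(Y_{k_1},\dots,Y_{k_s})=\delta_N^{-s}\,\cum_s(X_{k_1},\dots,X_{k_s})
 \qquad(s\ge2).
\end{equation}

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:main}]
Assume \eqref{eq:cond} and take $\kappa_r(N)=\delta_N\,r\,b_{(r)}$. Then
$\phi_N$ has no linear part, and
\[
 \phi_N\to\phi=\frac12\sum_{r,s\ge1}\frac{\kappa_{r,s}}{rs}\,u_ru_s .
\]
By \eqref{eq:limcum}, the cumulants of the $Y_k$ of every order other than two
tend to zero, and $\cum_2(Y_n,Y_m)$ tends to
\begin{equation}\label{eq:Sigma}
 \Sigma_{m,n}=\sum_{r\ge1}r\,\xi_{n,r}
 \Big(\zeta_{m,r}+\sum_{k\ge1}\frac{\kappa_{k,r}}r\,\xi_{m,k}\Big).
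\end{equation}
Moreover, $\E[X_k]=M_k+\delta_N\E[Y_k]$ tends to the value of $M_k$ at the
limiting parameters. Together with \eqref{eq:shift}, this is the CLT.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:main}]
Assume the CLT. For $1\le h<N$ we have
$g_N+\eps_Nh=\eta\,((N-h)\theta+h)>0$. By \eqref{eq:tri} and \eqref{eq:Mtri},
we can therefore choose $\kappa_1(N),\dots,\kappa_N(N)$ in turn so that
\[
 M_k=\E[X_k]\qquad(k\le N).
\]
Put $\kappa_r(N)=0$ for $r>N$. Each $\E[X_k]$ converges and each $\xi_{k,k}$
has a positive limit. So \eqref{eq:Mtri} and induction on $k$ show that
$\kappa_k(N)$ converges to some $\kappa_k$.

With this choice $Y_k$ is centered for $N\ge k$, and the CLT says that all
joint moments of the $Y_k$ converge. By Proposition~\ref{prop:transfer},
$\phi_N$ has a limit $\phi$, and
\[
 (\nabla_{k_1}\cdots\nabla_{k_s}\phi)(0)=0
 \qquad\text{for }s=1\text{ and for }s\ge3 .
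\]
By \eqref{eq:tri}, each $\partial_{u_r}$ is a linear combination of
$\nabla_1,\dots,\nabla_r$. Hence $\phi$ contains only monomials $u_ru_s$. For
$\ell(\la)\ge2$ the coefficient of $u_\la$ in $\phi_N$ is $b_\la$, which gives
the last two conditions in \eqref{eq:cond}. The coefficient of $u_d$ is
$b_{(d)}-\kappa_d(N)/(d\delta_N)$, and it tends to zero. Multiplying by
$d\delta_N$ gives the first condition.
\end{proof}

\section{Evaluation of the covariance}\label{sec:cov}

It remains to write $M_k$ and \eqref{eq:Sigma} as sums over paths. In this
section $g$, $\eps$, $\kappa_d$ and $\kappa_{r,s}$ are indeterminates. Put
$w(h)=g+\eps h$. By the definition of $\sL$, the entry $\bra{h'}\sL^k\ket h$ is
the sum of $\kappa(E)\prod_{t\in D}w(E(t-1))$ over all paths with $k$ steps
from $h$ to $h'$. Taking $h=h'=0$ gives \eqref{eq:mean}.

A path $E\in L(m,n)$ with $C=r$ splits into a path $E'$ on $\{0,\dots,m\}$ from
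$0$ to $r$ and a path $E''$ on $\{m,\dots,m+n\}$ from $r$ to $0$, and the two
halves can be chosen independently. The data $\bar\tau$, $D^*$ and $U^*$ depend
only on $E'$, and $\tau$ depends only on $E''$. For a time interval $I$, write
\[
 W_I=\prod_{t\in D\cap I}w(E(t-1)),\qquad
 W^\downarrow_I=\prod_{t\in D\cap I}w(E(t-1)-r).
\]
The two factors in \eqref{eq:Sigma} correspond to the two halves.

\begin{lemma}\label{lem:halves}
For $m,n,r\ge1$,
\begin{equation}\label{eq:second}
 \eps\,r\,\xi_{n,r}=\sum_{E''}\kappa(E'')
 \big(W_{(m,\tau]}-W^\downarrow_{(m,\tau]}\big)W_{(\tau,m+n]},
\end{equation}
and
\begin{equation}\label{eq:first}
\begin{split}
 \zeta_{m,r}+\sum_{k\ge1}\frac{\kappa_{k,r}}r\,\xi_{m,k}
 =\sum_{E'}\Big(\kappa(E')W_{(0,m]}
 &+\sum_{s\in D^*}g\,\kappa(E')\,W_{(0,s)}W^\downarrow_{(s,m]}\\
 &+\sum_{s\in U^*}\kappa(E',s)\,W_{(0,s)}W^\downarrow_{(s,m]}\Big).
\end{split}
\end{equation}
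\end{lemma}

\begin{proof}
Checking on each $y^h$ gives
\begin{equation}\label{eq:comm}
 [\sL,y^r]=\eps\,r\,y^{r-1}+g\,\ket{r-1}\bra0 .
\end{equation}
Since $\bra0y^r=0$, we obtain
\[
 \bra0\sL^n\ket r=\bra0[\sL^n,y^r]\ket0
 =\eps\,r\,\xi_{n,r}
 +\sum_{i+j=n-1}\bra0\sL^i\ket{r-1}\;g\;\bra0\sL^j\ket0 .
\]
The left side is $\sum_{E''}\kappa(E'')W_{(m,m+n]}$. To identify the last sum,
cut $E''$ at the time $\tau=m+j+1$. The piece before this step, lowered by $r$,
is an arbitrary element of $L(j)$. The step itself has the factor $w(0)=g$ in
$W^\downarrow_{(m,\tau]}$. The piece after it is an arbitrary path with $i$
steps from $r-1$ to $0$. So the last sum equals
$\sum_{E''}\kappa(E'')W^\downarrow_{(m,\tau]}W_{(\tau,m+n]}$, which proves
\eqref{eq:second}.

For \eqref{eq:first}, use \eqref{eq:xizeta}. The term $\bra r\sL^m\ket0$ gives
the first summand on the right. The other terms have the form
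$\bra0\sL^iO\sL^j\ket0$ with $O=S^{r+1}$ or $O=y^{k-1}$. They count nonnegative
sequences from $0$ to $0$ with one exceptional step, at time $s=j+1$, of size
$-r-1$ or $k-1$ respectively. Add $r$ to the heights at all times from $s$ on.
This is a bijection onto the paths $E'$ that stay at height at least $r$ on
$[s,m]$, that is, $s\ge\bar\tau$, and whose step at $s$ is a down step or has
$j_s=k+r$ respectively. The first case gives $s\in D^*$. The second, summed
over $k\ge1$, gives $s\in U^*$. In both cases the remaining down steps carry
the weight $W_{(0,s)}W^\downarrow_{(s,m]}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Multiply \eqref{eq:first} by \eqref{eq:second} and sum over $r$. The three
terms of the first identity and the two terms of the second produce the six
rows of Definition~\ref{def:conf}. The factor $W^\downarrow_{(m,\tau]}$ appears
in rows (b), (d) and (f), where it supplies $w(0)=g$ at time $\tau$. Therefore
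\begin{align*}
 \eps\,\Sigma_{m,n}
 &=\sum_{(E,q)\in\Conf(m,n)}\mathrm{wt}(E,q)\,g^{|J|}
   \prod_{t\in P}\Big(g+\eps\big(E(t-1)-C\,\mathbf 1_{t\in Z}\big)\Big)\\
 &=\sum_{(E,q)\in\Conf(m,n)}\ \sum_{l=0}^{|P|}g^{|D|-l}\eps^lI_l(E,q).
\end{align*}
This is an identity of polynomials. Setting $\eps=0$ shows that the terms with
$l=0$ sum to zero, and dividing by $\eps$ gives \eqref{eq:cov}.

Finally, take $g=1$. Then
$W_{(m,\tau]}-W^\downarrow_{(m,\tau]}=\eps\,B(E)C(E)+O(\eps^2)$, and every $W$
and $W^\downarrow$ equals $1$ at $\eps=0$. Divide \eqref{eq:second} by $\eps$,
set $\eps=0$ in both identities of the lemma, and multiply. Since
$1+|D^*|=A(E)$, summing over $r$ gives \eqref{eq:cov10}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:fixed} and~\ref{thm:high}.

\begin{example}
For $m=n=2$, Eqn.~\eqref{eq:xizeta} gives $\xi_{2,1}=2\kappa_1$,
$\xi_{2,2}=g+\eps$ and
\[
 \zeta_{2,1}=2\kappa_1\kappa_2+2(g+\eps)\kappa_3,\qquad
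 \zeta_{2,2}=2\kappa_1\kappa_3+\kappa_2^2+(2g+3\eps)\kappa_4 .
\]
If all $\kappa_{r,s}$ vanish, then \eqref{eq:Sigma} reads
\[
 \Sigma_{2,2}=4\kappa_1^2\kappa_2
 +(g+\eps)\big(8\kappa_1\kappa_3+2\kappa_2^2+(4g+6\eps)\kappa_4\big).
\]
At $(g,\eps)=(1,0)$ this enumerates the eighteen non-crossing permutations of
the $(2,2)$-annulus. At $(g,\eps)=(0,1)$ it is the variance of the square of a
random variable with classical cumulants $(k-1)!\,\kappa_k$, as it should be
for independent particles.
\end{example}

\section{Identification of classical second-order free cumulants}
\label{sec:classical}

The agreement of \eqref{eq:fixedcov} with the second-order free
moment--cumulant formula is proved in \cite[Section~7]{Xu} by a bijection.
Collins, Mingo, \'Sniady and Speicher \cite{CMSS} showed that their formula is
equivalent to the functional relation \eqref{eq:cmss} below; see also
\cite[Chapter~5]{MS}. We derive that relation directly from \eqref{eq:Sigma}.

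\begin{proposition}
Let $(g,\eps)=(1,0)$ and $\sG(z)=\sum_{k\ge0}M_kz^{-k-1}$, with $M_0=1$. Write
$\sG_i=\sG(z_i)$ and $\sG_i'=\sG'(z_i)$. Then
\begin{equation}\label{eq:cmss}
 \sum_{m,n\ge1}\frac{\Sigma_{m,n}}{z_1^{m+1}z_2^{n+1}}
 =\sG_1'\sG_2'\Big(\sum_{r,s\ge1}\kappa_{r,s}\,\sG_1^{r-1}\sG_2^{s-1}
   +\frac1{(\sG_1-\sG_2)^2}\Big)-\frac1{(z_1-z_2)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Each coefficient involves finitely many cumulants, so we may assume that only
finitely many are nonzero. Then $\sL$ is bounded on the space of series with
square-summable coefficients. For large $|z|$, put $R(z)=(z-\sL)^{-1}$. All
series below converge for large $|z|,|z_1|,|z_2|$ and small $|y|$.

Cutting a path at its first visits to $h-1,\dots,0$ gives
$\bra0R(z)\ket h=\sG(z)^{h+1}$. With
$\cK(y)=y^{-1}+\sum_r\kappa_ry^{r-1}$, the identity
$\bra0R(z)(z-\sL)\ket0=1$ then reads $\cK(\sG(z))=z$. Differentiating it in
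$\kappa_r$ and in $z$ gives
\begin{equation}\label{eq:xigf}
 \sum_{n\ge1}\xi_{n,r}\,z^{-n-1}=-\sG'(z)\,\sG(z)^{r-1}.
\end{equation}
This accounts for the terms of \eqref{eq:cmss} that contain $\kappa_{r,s}$.

Next let $f(y)=\sum_hf_hy^h=R(z_1)\ket0$, so that $f_0=\sG_1$. The equation
$(z_1-\sL)f=1$ says that
\[
 yf(y)=\frac{y-\sG_1}{z_1-\cK(y)},\qquad\text{and hence}\qquad
 \sG_1f(\sG_1)=-\frac1{\cK'(\sG_1)}=-\sG_1' .
\]
For $r\ge0$, put $v_r=\sum_{h\ge0}\sG_1^hf_{r+h}$. By \eqref{eq:xizeta}, for
$r\ge1$ we have
$\sum_m\zeta_{m,r}z_1^{-m-1}=f_r+\bra0R(z_1)S^{r+1}f=v_r$. Moreover,
\[
 v(y):=\sum_{r\ge0}v_ry^r=\frac{yf(y)-\sG_1f(\sG_1)}{y-\sG_1}
 =\frac1{z_1-\cK(y)}+\frac{\sG_1'}{y-\sG_1}.
\]
By \eqref{eq:xigf}, the generating function of $\sum_rr\,\xi_{n,r}\zeta_{m,r}$
is therefore
\[
 -\frac{\partial}{\partial z_2}v(\sG_2)
 =-\frac{\partial}{\partial z_2}
   \Big(\frac1{z_1-z_2}+\frac{\sG_1'}{\sG_2-\sG_1}\Big)
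 =\frac{\sG_1'\sG_2'}{(\sG_1-\sG_2)^2}-\frac1{(z_1-z_2)^2}.\qedhere
\]
\end{proof}

\end{document}
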